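\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\title{Permutations in Transitive Subgroups:\\ A Short Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eberhard, Ford, and Koukoulopoulos estimated the probability that a random element of $\cS_n$ lies in a transitive group not containing $\cA_n$, by way of a sharp estimate for the probability that it has disjoint invariant sets of $m$ given sizes. We give short, self-contained proofs of both theorems at full strength. Three elementary ingredients replace the heavier parts of the original argument: an averaging inequality, the cycle lemma, and a count of orbital graphs. In particular, we use neither estimates for uniform order statistics nor the classification of finite simple groups.
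\end{abstract}

\tableofcontents

\section{Introduction}

Let $T(n)$ be the probability that a uniformly random $\pi\in\cS_n$ belongs to some transitive subgroup not containing $\cA_n$. {\L}uczak and Pyber~\cite{LP} proved that $T(n)\to0$, and Eberhard, Ford, and Koukoulopoulos~\cite{EFK} found the rate of decay. Our aim is to give a simpler proof of their theorem.

We write $X\ll Y$ or $X=O(Y)$ when $|X|$ is at most a constant times $Y$, and $X\asymp Y$ when $X\ll Y\ll X$. Subscripts list parameters on which the constants may depend. For $m\ge2$ put
\[
 \delta_m=\int_1^{(m-1)/\log m}\log t\,dt .
\]

\begin{theorem}[{\cite[Theorem 1.1]{EFK}}]\label{trans}
If $n\ge4$ has least prime factor $p$, then
\[
 T(n)\asymp
 \begin{cases}
  n^{-\delta_p}(\log n)^{-3/2}&\text{if }p\in\{2,3\},\\
  n^{-1+1/(p-1)}&\text{if }5\le p\ll1,\\
  n^{-1+o(1)}&\text{if }p\to\infty.
 \end{cases}
\]
\end{theorem}

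\noindent The numerical values we shall need are
\[
 \delta_2=0.086\ldots,\quad \delta_3=0.270\ldots,\quad \delta_4=0.506\ldots,\quad
 \delta_5=0.777\ldots,\quad \delta_6=1.073\ldots.
\]

As in~\cite{EFK}, imprimitive and primitive groups are treated separately. For $\nu\mid n$, let $I(n,\nu)$ be the probability that $\pi$ permutes the parts of some partition of $\{1,\dots,n\}$ into $\nu$ blocks of equal size. Let $P(n)$ be the probability that $\pi$ belongs to a primitive group not containing $\cA_n$.

\begin{theorem}\label{imprimitive}
Uniformly for divisors $\nu$ of $n$ with $1<\nu<n$,
\[
 I(n,\nu)\asymp
 \begin{cases}
  n^{-\delta_\nu}(\log n)^{-3/2}&\text{if }\nu\le4,\\
  n^{-1+1/\min(\nu-1,\,n/\nu)}&\text{if }\nu\ge5.
 \end{cases}
\]
\end{theorem}

\begin{theorem}\label{primitive}
$P(n)\le n^{-1+O(1/\log\log n)}$.
\end{theorem}

Theorem~\ref{imprimitive} is the estimate of~\cite[Theorem 1.2]{EFK}, with three ranges of $\nu$ merged into one formula. The original proof has separate arguments for small, intermediate, and large $\nu$, the last of which relies on a theorem of Diaconis, Fulman, and Guralnick~\cite{DFG}. Here one recurrence serves for all $\nu$.

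Theorem~\ref{primitive} is a quantitative form of the bound $P(n)\le n^{-1+o(1)}$ of~\cite[Theorem 1.3]{EFK}. That bound was derived from Theorem~\ref{imprimitive}, a theorem of Bovey~\cite{Bovey}, and a theorem of Liebeck and Saxl~\cite{LS} which depends on the classification of finite simple groups. Our proof uses none of the three. Eberhard and Virchow~\cite{EV} record Bovey's $n^{-1/2+o(1)}$ as the best classification-free bound, and we are not aware of a later improvement.

Behind Theorem~\ref{imprimitive} lies an estimate for invariant sets. For $\bk\in\mathbb Z_{\ge0}^m$ put $|\bk|=k_1+\dots+k_m$. Let $i(\bk)$ be the probability that the ground set of a random $\pi\in\cS_{|\bk|}$ splits into invariant sets of sizes $k_1,\dots,k_m$, with $i(\mathbf 0)=1$.

\begin{theorem}\label{main}
For $m\ge2$ and $2\le k_1\le\dots\le k_m$,
\[
 \Big(\frac{k_1}{k_{m-1}}\Big)^m k_1^{-\delta_m}(\log k_1)^{-3/2}
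 \ll_m i(\bk)\ll_m k_1^{-\delta_m}(\log k_1)^{-3/2}.
\]
\end{theorem}

This contains~\cite[Theorem 1.4]{EFK}, whose upper bound has an extra factor $(k_{m-1}/k_1)^m$. The case $m=2$ is due to Eberhard, Ford, and Green~\cite{EFG}. Both papers adapt work on the multiplication table problem by Ford~\cite{Ford1,Ford2}, and~\cite{EFK} also follows Koukoulopoulos~\cite{Kouk}, from whom it quotes two estimates for order statistics. More recently Green and Sawhney~\cite{GS} obtained, by a much more elaborate analysis, an asymptotic formula for $\lim_{n\to\infty}i(k,n-k)$.

Several ideas below are borrowed. The passage to a global quantity, and the barrier responsible for the exponent $3/2$, are Ford's. He also used the cycle lemma, in a different way, for the lower bound in~\cite{Ford2}. Random walks with Poisson steps and the accompanying change of measure appear in~\cite{GS}, and Schlitt~\cite{Schlitt} uses conditioned walks for a related lower bound. The use of a low moment is due to Koukoulopoulos, and Lemma~\ref{sums} is a compressed form of the spanning-forest argument in~\cite[Section 5]{EFK}. Other debts are recorded where they arise.

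\section{Outline of the proof}\label{outline}

Fix $m\ge2$. For a list $\ba=(a_1,\dots,a_r)$ of positive integers, let
\[
 \sL(\ba)=\Big\{\sum_{s=1}^r a_s\be_{\chi(s)}:\ \chi\in\{1,\dots,m\}^r\Big\}\subset\mathbb Z^m,
\]
where $\be_1,\dots,\be_m$ is the standard basis. Write $\sL(\pi)$ when $\ba$ lists the cycle lengths of $\pi$. Thus $i(\bk)=\Prob(\bk\in\sL(\pi))$. Our global quantity is
\begin{equation}\label{Fdef}
 F(h)=\sum_{|\bx|\le h}i(\bx)=\sum_{0\le n\le h}\E_{\pi\in\cS_n}|\sL(\pi)|.
\end{equation}
In Section~\ref{local} we bound $i(\bk)$ above and below in terms of $F$. The main point is that $i(\bk)$ never exceeds the average of its earlier values in any coordinate direction. In Sections~\ref{upper} and~\ref{lower} we estimate $F$, and both bounds come from Lemma~\ref{ballot} below. Section~\ref{sec-imp} proves Theorem~\ref{imprimitive} and deduces Theorem~\ref{trans}. Section~\ref{sec-prim} proves Theorem~\ref{primitive}, independently of Sections~\ref{local}--\ref{sec-imp}.

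We shall often use the following count. Let $n=n_1+\dots+n_t$, and let $E_j\subset\cS_{n_j}$ be closed under conjugation. Consider ordered partitions $(A_1,\dots,A_t)$ into $\pi$-invariant sets such that $|A_j|=n_j$ and $\pi|_{A_j}$ has a cycle type from $E_j$. Choosing the sets first, we see that
\begin{equation}\label{count}
 \E_{\pi\in\cS_n}\#\{\text{such partitions}\}=\prod_{j=1}^t\frac{|E_j|}{n_j!}.
\end{equation}
In particular, the expected number of tuples of distinct cycles with lengths $a_1,\dots,a_r$ is at most $1/(a_1\cdots a_r)$. We also obtain Cauchy's formula: for a symmetric function $f$ of the cycle lengths,
\begin{equation}\label{cauchy}
 \E_{\pi\in\cS_n}f=\sum_{r\ge0}\frac1{r!}\sum_{a_1+\dots+a_r=n}\frac{f(\ba)}{a_1\cdots a_r}.
\end{equation}
Recall too that the cycle through a given point has length uniform on $\{1,\dots,n\}$, and that given this cycle the rest of $\pi$ is uniform.

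Let $b_1,b_2,\dots$ be independent Poisson variables of mean $1$, and let $W_j=b_1+\dots+b_j-j$. For integers $j,x\ge0$ and either choice of sign, put
\[
 u_j^{\pm}(x)=\Prob(\pm W_0,\dots,\pm W_j\ge0,\ \pm W_j=x).
\]

\begin{lemma}\label{ballot}
\textup{(a)} We have $u_j^\pm(x)\ll(x+1)(j+1)^{-3/2}$ and $u_j^-(0)\gg(j+1)^{-3/2}$.

\textup{(b)} For $0<q<1$ and $r\ge1$,
\[
 \sum_{j=0}^r\sum_{x,y\ge0}q^{x+y}u_j^-(x)u_{r-j}^+(y)\ll_q r^{-3/2}.
\]
\end{lemma}

\begin{proof}
(a) We use the classical cycle lemma argument~\cite{DvM}. Take $j+1$ integers with sum $x+1$, repeat them periodically, and let $Z_t$ $(t\ge0)$ be the partial sums. The rotation starting after position $t\in[0,j]$ has all its partial sums positive exactly when $Z_{t'}>Z_t$ for all $t'>t$. If $t_1<\dots<t_g$ are the positions with this property, then
\[
 Z_{t_1}<\dots<Z_{t_g}<Z_{t_1+j+1}=Z_{t_1}+x+1,
\]
so $g\le x+1$. Also $g\ge1$, because the last minimum of $Z$ qualifies.

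Inserting a step $+1$ before a path counted by $u_j^\pm(x)$ gives a path of $j+1$ steps with positive partial sums and total $x+1$. Rotation preserves the law of the steps, so
\[
 \Prob(\pm W_1=1)\,u_j^\pm(x)\le\frac{x+1}{j+1}\,\Prob(\pm W_{j+1}=x+1).
\]
For the minus sign and $x=0$ this is an equality, since then $g=1$ and the only positive step of $-W$ is $+1$. Now $W_{j+1}+j+1$ is Poisson of mean $j+1$. By Stirling's formula it takes every value with probability $\ll(j+1)^{-1/2}$, and the value $j$ with probability $\gg(j+1)^{-1/2}$.

(b) By (a), the sum is $\ll_q\sum_{j=0}^r(j+1)^{-3/2}(r-j+1)^{-3/2}\ll r^{-3/2}$.
\end{proof}

\section{A local-to-global principle}\label{local}

In Sections~\ref{local}--\ref{lower} all constants may depend on $m$.

\begin{proposition}\label{lg}
Let $1\le k_1\le\dots\le k_m$, and put $k=k_1$ and $K=k_{m-1}$. Then
\[
 K^{-m}F(k/3)\ll i(\bk)\le k^{-m}F(mk).
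\]
\end{proposition}

\subsection{The lower bound in Proposition~\ref{lg}}

Call a permutation \emph{rough} if it is a single cycle or if all its cycles are longer than $K$. We claim that the proportion $\theta(\ell)$ of rough elements of $\cS_\ell$ is at least $1/(2K+1)$ for all $\ell\ge1$. For $\ell\le2K+1$ the $\ell$-cycles suffice. For larger $\ell$, conditioning on the cycle through $1$ and using induction gives
\[
 \ell\,\theta(\ell)=1+\sum_{K<t<\ell-K}\theta(t)\ge1+\frac{\ell-2K-1}{2K+1}=\frac{\ell}{2K+1}.
\]

For $\pi\in\cS_{|\bk|}$, count the pairs consisting of a vector $\bx\in\mathbb Z^m_{\ge0}$ with $|\bx|\le k/3$ and a partition $(B,A_1,\dots,A_m)$ into invariant sets such that
\begin{itemize}
\item $\bx\in\sL(\pi|_B)$, and $|A_j|=k_j-x_j$ for every $j$;
\item $A_1,\dots,A_{m-1}$ are cycles of $\pi$, and $\pi|_{A_m}$ is rough.
\end{itemize}
If there is such a pair then $\bk\in\sL(\pi)$. By~\eqref{count}, the expected number of pairs is
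\[
 \sum_{|\bx|\le k/3}\frac{i(\bx)\,\theta(k_m-x_m)}{\prod_{j<m}(k_j-x_j)}\ge\frac{F(k/3)}{(2K+1)K^{m-1}}.
\]
On the other hand, no $\pi$ has more than $m!$ pairs. Indeed, if it has one, then it has at most $m$ cycles with length in $(k/3,K]$. The sets $A_1,\dots,A_{m-1}$ must be among these, $B$ must be the union of the cycles of length at most $k/3$, and then $A_m$ and $\bx$ are determined. The lower bound follows.

\subsection{The upper bound in Proposition~\ref{lg}}

We use the analogue for permutations of the familiar device of writing $\log n$ as a sum over the prime factors of $n$. Suppose that $\bx\in\sL(\pi)$ and $x_j\ge1$. The cycles in the $j$th invariant set have total length $x_j$, and hence
\[
 x_j\le\sum_{\text{cycles }C}|C|\cdot 1\big[\bx-|C|\be_j\in\sL(\pi\setminus C)\big],
\]
where $\pi\setminus C$ is the restriction of $\pi$ to the complement of $C$. Taking expectations with~\eqref{count}, we obtain
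\begin{equation}\label{subaverage}
 i(\bx)\le\frac1{x_j}\sum_{\ell=1}^{x_j}i(\bx-\ell\be_j).
\end{equation}

For any vector $\bk$ of positive integers, let $M(\bk)$ be the mean of $i$ over the box $\prod_j\{0,\dots,k_j-1\}$. Applying~\eqref{subaverage} in each coordinate in turn gives $i(\bk)\le M(\bk)$. When $k_j$ increases by $1$ the box gains one layer, and by~\eqref{subaverage} the mean of $i$ on that layer is at most $M(\bk)$. So $M$ is nonincreasing in each coordinate, and
\[
 i(\bk)\le M(\bk)\le M(k,\dots,k)\le k^{-m}F(mk).
\]

\section{The upper bound in Theorem~\ref{main}}\label{upper}

Put
\[
 \lambda=\frac{\log m}{m-1},\qquad \rho=e^\lambda .
\]
Then $1/m<\lambda<1$ and $\rho^{m-1}=m$. Since $\delta_m=1-(1+\log\lambda)/\lambda$, we also have $\rho^{m-\delta_m}=em\lambda$. By Proposition~\ref{lg} and the monotonicity of $F$, it suffices to prove that
\begin{equation}\label{Fupper}
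 F(\rho^r)\ll(em\lambda)^r r^{-3/2}\qquad(r=1,2,\dots).
\end{equation}

Let $n\le\rho^r$. Reveal the cycles of a random $\pi\in\cS_n$ one at a time, always taking the cycle through the least unused point. The number $n_t$ of points left after $t$ steps can be realized as
\[
 n_0=n,\qquad n_t=\lfloor U_tn_{t-1}\rfloor\le\rho^rU_1\cdots U_t,
\]
with $U_1,U_2,\dots$ independent and uniform on $(0,1)$. The cycles revealed in the first $t$ steps can be shared among $m$ sets in at most $m^t$ ways. The others contribute a vector of nonnegative integers with sum $n_t$. Therefore
\begin{equation}\label{trivial}
 |\sL(\pi)|\le m^t(n_t+1)^{m-1}\qquad(t\ge0).
\end{equation}

Let $N_j=\#\{t\ge1:U_1\cdots U_t\ge\rho^{-j}\}$. The variables $-\log U_t$ are independent standard exponentials, so the increments $N_j-N_{j-1}$ are independent Poisson variables of mean $\lambda$. For $0\le j\le r$ and $t=N_j+1$ we have $n_t+1\le2\rho^{r-j}$. Thus~\eqref{trivial} gives
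\[
 |\sL(\pi)|\ll m^r\min_{0\le j\le r}m^{N_j-j}.
\]
The Poisson law of mean $\lambda$ has density $b\mapsto e^{1-\lambda}\lambda^b$ with respect to the Poisson law of mean $1$. Hence
\[
 \E|\sL(\pi)|\ll(m\lambda e^{1-\lambda})^r\;\E\Big[\lambda^{W_r}\min_{0\le j\le r}m^{W_j}\Big].
\]

We split the walk at its minimum, as is usual in fluctuation theory. Reading the first $j$ steps backwards shows that $u_j^-(x)u_{r-j}^+(y)$ is the probability that the minimum is attained at $j$, with $W_j=-x$ and $W_r=y-x$. So the last expectation is at most
\[
 \sum_{j=0}^r\sum_{x,y\ge0}(m\lambda)^{-x}\lambda^y\,u_j^-(x)u_{r-j}^+(y)\ll r^{-3/2},
\]
by Lemma~\ref{ballot}(b) with $q=\max(\lambda,1/(m\lambda))$. Summing over $0\le n\le\rho^r=e^{\lambda r}$ proves~\eqref{Fupper}.

\section{The lower bound in Theorem~\ref{main}}\label{lower}

By Proposition~\ref{lg}, and because $F$ is nondecreasing and at least $1$, it suffices to find $C=C(m)$ such that
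\begin{equation}\label{Flower}
 F(C\rho^r)\gg(em\lambda)^r r^{-3/2}\qquad(r=1,2,\dots).
\end{equation}

\subsection{Counting distinct sums}

\begin{lemma}\label{sums}
There is $\eps=\eps(m)\in(0,1]$ with the following property. If $a_1,\dots,a_r$ are independent random positive integers, and $a_s$ takes each value with probability at most $\alpha_s$, then
\[
 \E|\sL(\ba)|\ge m^r\exp\Big(-\frac{m^2}{\eps}\sum_{s=1}^r(\rho^s\alpha_s)^\eps\Big).
\]
\end{lemma}

\begin{proof}
Let $V\subset\mathbb R^m$ be spanned by vectors of the form $\be_i-\be_j$, and put $c(V,i)=\#\{j:\be_i-\be_j\in V\}$. We choose $\eps$ so that, for each of the finitely many such $V$,
\begin{equation}\label{eps}
 \frac1m\sum_{i=1}^mc(V,i)^\eps\le\rho^{\eps\dim V}.
\end{equation}
To see that this is possible, note that $\be_i-\be_j\in V$ is an equivalence relation on $\{1,\dots,m\}$. If its classes have sizes $c_1,c_2,\dots$, then $\dim V=\sum(c_l-1)$. When all classes are singletons, or there is just one class, \eqref{eps} is an equality. Otherwise both sides equal $1$ at $\eps=0$, and their derivatives there satisfy $\frac1m\sum c_l\log c_l<\lambda\sum(c_l-1)$, by strict convexity of $c\log c$ on $[1,m]$. So every small $\eps$ works.

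For $\chi\in\{1,\dots,m\}^r$, let $R(\chi)$ be the number of $\psi\in\{1,\dots,m\}^r$ such that
\begin{equation}\label{collision}
 \sum_{s=1}^ra_s\bv_s=0,\qquad\text{where }\bv_s=\be_{\chi(s)}-\be_{\psi(s)}.
\end{equation}
Then $|\sL(\ba)|=\sum_\chi1/R(\chi)$. Two applications of Jensen's inequality give
\begin{equation}\label{jensen}
 \E|\sL(\ba)|\ge\sum_\chi\frac1{\E R(\chi)}\ge m^r\Big(m^{-r}\sum_\chi(\E R(\chi))^\eps\Big)^{-1/\eps}.
\end{equation}

By a \emph{flag} we mean a chain $V_1\supseteq\dots\supseteq V_{r+1}=0$ in which each $V_s$ is spanned by $V_{s+1}$ and one vector $\be_i-\be_j$, possibly zero. Its set of \emph{jumps} is $J=\{s:V_s\ne V_{s+1}\}$. At most $m^{2|J|}$ flags have a given set of jumps $J$, and each of them satisfies $\sum_s\dim V_s=\sum_{s\in J}s$.

A pair $(\chi,\psi)$ determines the flag $V_s=\operatorname{span}(\bv_s,\dots,\bv_r)$. The vectors $\bv_s$ with $s\in J$ are linearly independent, so~\eqref{collision} determines $(a_s)_{s\in J}$ from the remaining $a_s$. Hence~\eqref{collision} has probability at most $\prod_{s\in J}\alpha_s$. Given $\chi$ and the flag, there are at most $c(V_s,\chi(s))$ choices for $\psi(s)$. Thus
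\[
 \E R(\chi)\le\sum_{\text{flags}}\ \prod_{s\in J}\alpha_s\prod_{s=1}^rc(V_s,\chi(s)).
\]
Raise this to the power $\eps$, use $(\sum z_l)^\eps\le\sum z_l^\eps$, and average over $\chi$ using~\eqref{eps}. The result is
\[
 m^{-r}\sum_\chi(\E R(\chi))^\eps\le\sum_{\text{flags}}\ \prod_{s\in J}(\rho^s\alpha_s)^\eps
 \le\prod_{s=1}^r\big(1+m^2(\rho^s\alpha_s)^\eps\big).
\]
Substituting into~\eqref{jensen} and using $1+z\le e^z$ finishes the proof.
\end{proof}

\subsection{Input from the cycle lemma}

Take a Poisson process of rate $1$ on $(0,r]$. Let $b_j$ be its number of points in $(j-1,j]$, and define $W_j$ as in Section~\ref{outline}. Let $\ba$ list the integers $\lfloor\rho^t\rfloor$ as $t$ runs over the points.

The event $W_r=0$ has probability $e^{-r}r^r/r!$, and given this event the process consists of $r$ independent uniform points. Each of these yields a given integer $a$ with probability at most $\log(1+1/a)/(\lambda r)\le1/(\lambda ra)$. Comparing with the terms of~\eqref{cauchy} that have $r$ cycles, we get from~\eqref{Fdef} that
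\begin{equation}\label{poissonlower}
 F(h)\ge(e\lambda)^r\,\E\big[|\sL(\ba)|\,1_{W_r=0,\ |\ba|\le h}\big].
\end{equation}

Let $\cE$ be the event that $W_1,\dots,W_r\le0$ and $W_r=0$. Then $\Prob(\cE)=u_r^-(0)\gg r^{-3/2}$. With $\eps$ as in Lemma~\ref{sums}, put
\[
 Y=\sum_{j=1}^r\rho^{\eps W_j},\qquad Z=\sum_{j=1}^rb_j\rho^{j-r}.
\]
Reading the steps after time $j$ backwards, and applying Lemma~\ref{ballot}(b) with $q=\rho^{-\eps/2}$, we find that
\[
 \E[Y1_\cE]=\sum_{j=1}^r\sum_{x\ge0}\rho^{-\eps x}u_j^-(x)u_{r-j}^+(x)\ll r^{-3/2}.
\]
Next, since $b\,\Prob(b_j=b)=\Prob(b_j=b-1)$, the quantity $\E[b_j1_\cE]$ is the probability that $\cE$ holds after $b_j$ has been increased by $1$. This is at most $u_r^-(1)$, so $\E[Z1_\cE]\ll r^{-3/2}$ as well. By Markov's inequality there is $C=C(m)$ such that
\[
 \Prob(\cE\text{ and }Y+Z\le C)\gg r^{-3/2}.
\]

Condition on any $(b_1,\dots,b_r)$ in this last event. Then $|\ba|\le Z\rho^r\le C\rho^r$. The points may be sampled independently, the first $b_1$ uniformly in $(0,1]$, the next $b_2$ uniformly in $(1,2]$, and so on. If the $s$th point $t$ lies in $(j-1,j]$, then $s\le j+W_j$. Moreover $\rho^t$ has density at most $\rho^{1-j}/\lambda$, which we may therefore take as $\alpha_s$. It follows that
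\[
 \sum_{s=1}^r(\rho^s\alpha_s)^\eps\ll\sum_{j=1}^r\ \sum_{s\le j+W_j}\rho^{\eps(s-j)}\ll Y\le C.
\]
By Lemma~\ref{sums}, the conditional mean of $|\sL(\ba)|$ is $\gg m^r$. Now~\eqref{poissonlower} gives~\eqref{Flower}, and Theorem~\ref{main} is proved.

\section{Imprimitive transitive subgroups}\label{sec-imp}

Write $n=\nu s$ with $\nu,s\ge2$. All constants in the proof of Theorem~\ref{imprimitive} are absolute.

Call a permutation \emph{$d$-divisible} if $d$ divides each of its cycle lengths. A permutation of $ds$ points is $d$-divisible exactly when it cyclically permutes some $d$ blocks of size $s$: to construct the blocks, label each cycle periodically with $1,\dots,d$. By~\eqref{cauchy}, the proportion $w_t(d)$ of $d$-divisible elements of $\cS_{dt}$ is the coefficient of $z^t$ in $\exp(\sum_jz^j/(dj))=(1-z)^{-1/d}$. So $w_0(d)=1$ and
\begin{equation}\label{w}
 w_t(d)=\frac1{dt}\prod_{j=1}^{t-1}\Big(1+\frac1{jd}\Big)\asymp\frac{t^{1/d}}{dt}\qquad(d,t\ge1).
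\end{equation}

\subsection{The upper bound}

Let $i_f=i(s,\dots,s)$, with $f$ entries, and let $i_0=i_1=1$. Define $J_\mu$ by
\[
 \sum_{\mu\ge0}J_\mu z^\mu=\exp\Big(\sum_{d\ge2}w_s(d)z^d\Big).
\]
Suppose that $\pi$ acts on some system of $\nu$ blocks with $f$ fixed blocks and $c_d$ cycles of length $d$ for each $d\ge2$. The $d$-cycles can be ordered in $c_d!$ ways, so by~\eqref{count} this has probability at most $i_f\prod_{d\ge2}w_s(d)^{c_d}/c_d!$. Therefore
\begin{equation}\label{Iconv}
 I(n,\nu)\le\sum_{f=0}^\nu i_fJ_{\nu-f}.
\end{equation}
This is the generating function bound of~\cite[Theorem 6.3]{DFG}, with the fixed blocks kept apart. The use of convexity in the next proof is adapted from~\cite[Section 6.3]{EFK}.

\begin{lemma}\label{J}
We have $J_0=1$, $J_1=0$, and $J_\mu\ll\mu^{1/s}s^{1/\mu}/(\mu s)$ for $\mu\ge2$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\prod_{j<s}(1+x/j)$, so that $w_s(d)=\phi(1/d)/(ds)$. This function is convex for $x\ge0$, with $\phi(0)=1$ and $\phi(1/2)\ll\sqrt s$. Hence $\phi(1/d)\le1+O(\sqrt s/d)$ for $d\ge2$. In particular
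\[
 \sum_{t\le\mu}J_t\le\exp\Big(\sum_{d=2}^\mu w_s(d)\Big)\ll\mu^{1/s}.
\]
Differentiating the generating function, and separating the term $d=\mu$, we get
\[
 \mu sJ_\mu=\sum_{d=2}^\mu\phi(1/d)J_{\mu-d}\ll s^{1/\mu}+\mu^{1/s}+\sum_{d=2}^{\mu-2}\frac{\sqrt s}{d}J_{\mu-d}.
\]
Write $J_\mu=B_\mu\,\mu^{1/s}s^{1/\mu}/(\mu s)$. As $s^{1/(\mu-d)}\le\sqrt s$ in the last sum, there is an absolute constant $C$ such that
\[
 B_\mu\le C+C\sum_{d=2}^{\mu-2}\frac{B_{\mu-d}}{d(\mu-d)}.
\]
Choose an absolute $\mu_0$ such that $C\sum_d1/(d(\mu-d))\le1/2$ for all $\mu>\mu_0$. The inequality bounds $B_2,\dots,B_{\mu_0}$ by an absolute constant $B\ge2C$, and then $B_\mu\le B$ for all $\mu$ by induction.
\end{proof}

A permutation counted by $i_f$ has at least $f$ invariant $s$-sets on whose complement it is counted by $i_{f-1}$. So~\eqref{count} gives $i_f\le i_{f-1}/f$. Together with Theorem~\ref{main} for $m\le6$, this yields
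\[
 i_f\ll\frac{s^{-\eta_f}}{f!},\qquad\text{where }\eta_0=\eta_1=0\text{ and }\eta_f=\delta_{\min(f,6)}\text{ for }f\ge2.
\]
From~\eqref{Iconv} and Lemma~\ref{J} we conclude that
\begin{equation}\label{Ibound}
 I(n,\nu)\ll i_\nu+\frac{\nu^{1/s}}{s}\sum_{f=0}^{\nu-2}\frac{s^{1/(\nu-f)-\eta_f}}{f!\,(\nu-f)}.
\end{equation}

The second term is $O(s^{-1/2})$ if $\nu\le3$, and $O(s^{-1/2-\delta_2})$ if $\nu=4$. Since $\delta_2<\delta_3<1/2$ and $\delta_4<1/2+\delta_2$, Theorem~\ref{main} gives the required bound for $\nu\le4$.

Now let $\nu\ge5$. For $0\le f\le\nu-2$ we have
\[
 \frac1{\nu-f}-\frac1{\nu-1}\le\eta_f.
\]
Indeed, the left side is at most $0$ for $f\le1$, at most $1/12<\delta_2$ for $f=2$, at most $1/4<\delta_3$ for $f=3$, and at most $1/2<\delta_4$ for $f\ge4$. Also $\eta_\nu\ge1-1/(\nu-1)$, since $\delta_5>3/4$ and $\delta_6>1$. Using $1/(\nu-f)\le(f+1)/\nu$ in~\eqref{Ibound}, we obtain
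\[
 I(n,\nu)\ll n^{-1}\nu^{1/s}s^{1/(\nu-1)}\ll n^{-1+1/\min(\nu-1,s)}.
\]
The last step holds because $\max(\nu-1,s)\ge\sqrt n-1$.

\subsection{The lower bound}

For $\nu\le4$ we use $I(n,\nu)\ge i_\nu$ and Theorem~\ref{main}. Let $\nu\ge5$. An $s$-divisible permutation $\pi$ preserves a system of blocks of size $s$: within a cycle of length $\ell$, take the orbits of $\pi^{\ell/s}$. Thus $I(n,\nu)\ge w_\nu(s)\asymp n^{-1+1/s}$.

It remains to show that $I(n,\nu)\gg n^{-1+1/d}$, where $d=\nu-1\ge4$. Here we repeat the second moment argument of~\cite[Lemma 2.2]{EFK}. Let $X$ count the invariant sets of size $ds$ on which $\pi$ is $d$-divisible, so that $I(n,\nu)\ge\Prob(X>0)$. Two such sets $A,A'$ satisfy $|A\setminus A'|=dt\le s$ for some integer $t$. By~\eqref{count} and~\eqref{w}, $\E X=w_s(d)$ and
\[
 \E X^2=\sum_{0\le t\le s/d}w_{s-t}(d)w_t(d)^2\ll w_s(d)\sum_{t\ge0}(t+1)^{-3/2}\ll w_s(d).
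\]
Hence $\Prob(X>0)\ge(\E X)^2/\E X^2\gg w_s(d)\asymp n^{-1+1/d}$. This completes the proof of Theorem~\ref{imprimitive}.

\subsection{Deduction of Theorem~\ref{trans}}

We assume Theorem~\ref{primitive}, which is proved in the next section. We also need the divisor bound~\cite[Theorem 317]{HW}: if $D$ is the largest number of divisors of a positive integer up to $n$, then
\begin{equation}\label{divisor}
 D\le n^{(\log2+o(1))/\log\log n}.
\end{equation}

For $n\ge4$, an $n$-cycle generates a transitive group not containing $\cA_n$, so $T(n)\ge1/n$. We may therefore assume that $n$ is large. If $n$ is prime then $T(n)=P(n)$, and we are done. Otherwise
\[
 I(n,p)\le T(n)\le P(n)+I(n,p)+\sum_{\nu\mid n,\ p<\nu<n}I(n,\nu).
\]
Terms with $\nu\le4$ occur only when $p=2$, and are then $o(I(n,2))$. Every other term has $\min(\nu-1,n/\nu)\ge p$, and so is $O(n^{-1+1/p})$. Consequently
\[
 I(n,p)\le T(n)\ll I(n,p)+n^{-1+1/p+o(1)}.
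\]
By Theorem~\ref{imprimitive}, $I(n,p)$ has order $n^{-\delta_p}(\log n)^{-3/2}$ if $p\le3$, and order $n^{-1+1/(p-1)}$ if $p\ge5$. For bounded $p$ it dominates the second term. If $p\to\infty$, both terms are $n^{-1+o(1)}$. This proves Theorem~\ref{trans}.

\section{Primitive subgroups}\label{sec-prim}

Let $G\le\cS_n$ be primitive. Its \emph{minimal degree} $\mu(G)$ is the least size of the support of a nonidentity element. An \emph{orbital graph} is a directed graph on $\{1,\dots,n\}$ whose arcs form one $G$-orbit of ordered pairs of distinct points. All in-degrees and out-degrees in such a graph equal the same number, its \emph{valency}. We use two textbook facts~\cite[Section 3.2 and Theorem 3.3A]{DM}:
\begin{itemize}
\item (Higman) Every orbital graph of a finite primitive group is strongly connected.
\item (Jordan) A primitive subgroup of $\cS_n$ containing a transposition or a $3$-cycle contains $\cA_n$.
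\end{itemize}

We shall show that a cycle of $\pi\in G$ whose length is nearly coprime to the other cycle lengths cannot be much longer than $\mu(G)$. If its length has a large prime factor, it cannot be shorter than $\mu(G)$ either. All such cycles therefore have roughly the same length, which is very unlikely for a random $\pi$.

The first lemma is a classical theorem of Bochert (see~\cite[Section 5.4]{DM}). We include the proof.

\begin{lemma}\label{bochert}
If $G$ is doubly transitive and does not contain $\cA_n$, then $\mu(G)\ge n/6$.
\end{lemma}

\begin{proof}
Let $\sigma\in G$ have support $\Delta$ of size $\mu=\mu(G)$. By Jordan's theorem $\mu\ge4$, and we may assume that $\mu<n$. Fix $x\in\Delta$, and let $\tau$ be a uniformly random $G$-conjugate of $\sigma$, with support $\Delta'$. By double transitivity, for each $z\ne x$,
\[
 \Prob(x,z\in\Delta')=\frac{\mu(\mu-1)}{n(n-1)},\qquad
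 \Prob(x\in\Delta',\ \sigma x\notin\Delta')=\frac{\mu(n-\mu)}{n(n-1)}.
\]
Given the second event, each $z\in\Delta\setminus\{x,\sigma x\}$ thus lies in $\Delta'$ with probability at most $(\mu-1)/(n-\mu)$. So we can choose $\tau$ with $x\in\Delta'$, $\sigma x\notin\Delta'$, and
\[
 |\Delta\cap\Delta'|\le1+\frac{(\mu-1)(\mu-2)}{n-\mu}.
\]
As $\sigma$ does not preserve $\Delta'$, it does not commute with $\tau$. However, $\sigma\tau z=\tau\sigma z$ unless one of $z,\sigma z,\tau z$ lies in $\Delta\cap\Delta'$. Their commutator therefore shows that $\mu\le3|\Delta\cap\Delta'|$. Rearranging gives $n-\mu\le3(\mu-1)(\mu-2)/(\mu-3)\le3\mu+6$, so $n\le6\mu$.
\end{proof}

The next lemma combines a count of the orbits of $\langle\pi\rangle$ on pairs with Babai's method of distinguishing vertices by their neighbourhoods~\cite{Babai}.

\begin{lemma}\label{mindeg}
Let $G$ be primitive and not contain $\cA_n$, and let $y\ge2$. Suppose that $\pi\in G$ has at least $2$ and at most $y$ cycles, and that one of them, $C$, satisfies $\gcd(|C|,|C'|)\le y$ for every other cycle $C'$. Then $|C|\le y^3\mu(G)$.
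\end{lemma}

\begin{proof}
By Lemma~\ref{bochert} we may assume that there are at least two orbital graphs. By strong connectivity, each contains an arc $(z,x)$ with $x\in C$ and with $z$ in some other cycle $C'$. This has two consequences.

First, $\pi^{|C'|}$ fixes $z$ and moves $x$ through $|C|/\gcd(|C|,|C'|)$ points. So every orbital graph has valency at least $|C|/y$.

Second, $\langle\pi\rangle$ has $\gcd(|C|,|C'|)\le y$ orbits on $C'\times C$, so there are at most $y^2$ orbital graphs. In any one of them, the directed distance from $u$ to $v$ depends only on the $G$-orbit of $(u,v)$, and hence takes at most $y^2$ positive values. So every orbital graph has diameter at most $y^2$.

Choose an orbital graph of valency $k\le n/2$, and let $N(u)$ be the out-neighbourhood of $u$ in it. The function $d(u,v)=|N(u)\mathbin{\triangle}N(v)|$ is $G$-invariant and satisfies the triangle inequality. Each point lies in exactly $k$ of the sets $N(u)$, so the mean of $d$ over all $n^2$ pairs is $2k(1-k/n)\ge k\ge|C|/y$.

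Let $\sigma\in G$ move exactly $\mu(G)$ points, one of which is $x$. Since $N(\sigma x)=\sigma N(x)$, we have $d(x,\sigma x)\le\mu(G)$. By invariance, the same bound holds on every arc of the orbital graph containing $(x,\sigma x)$. Following paths in that graph gives $d(u,v)\le y^2\mu(G)$ for all $u,v$. Comparison with the mean proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
Let $n$ be large, and put
\[
 y=n^{2/\log\log n},\qquad K=\lceil\log\log n\rceil,\qquad H=1+\log n.
\]
By~\eqref{divisor}, $2KDH^2\le y^{1/2}$. Say that two distinct cycles of $\pi$ are \emph{linked} if the greatest common divisor of their lengths exceeds $y$. A cycle linked to no other is \emph{isolated}. We begin by discarding two events, each of probability at most $1/n$.

The first is that $\pi$ has more than $y$ cycles. By~\eqref{count} the expected number of invariant sets is $n+1$, so this has probability at most $(n+1)2^{-y}\le1/n$.

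The second is that at least $2K$ cycles are not isolated. In that case, properly $2$-colour a spanning forest of the graph of links on these cycles, and take $K$ cycles of one colour. Each is linked to one of $u\le K$ chosen cycles of the other colour. For any $a\le n$,
\[
 \sum_{b\le n,\ \gcd(a,b)>y}\frac1b\le\sum_{d\mid a,\ d>y}\frac Hd\le\frac{DH}y.
\]
So by~\eqref{count} the expected number of such configurations of $u+K$ cycles is at most
\[
 \sum_{u=1}^KH^u\Big(\frac{uDH}{y}\Big)^K\le\Big(\frac{2KDH^2}{y}\Big)^K\le y^{-K/2}\le\frac1n.
\]

Suppose now that neither event occurs, and that $\pi$ lies in a primitive group $G$ not containing $\cA_n$. Call a cycle \emph{good} if it is isolated and its length has a prime factor greater than $y$. If $C'$ is good, this prime divides no other cycle length. Raising $\pi$ to the product of the other cycle lengths then gives a nonidentity element supported in $C'$, so $\mu(G)\le|C'|$. By Lemma~\ref{mindeg}, any two distinct good cycles satisfy $|C|\le y^3|C'|$. Hence there is an integer $0\le j\le\log n$ such that all but at most $2K$ cycles of $\pi$ have lengths in the set
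\[
 B_j=\{b\in\mathbb N:\ y^j\le b\le y^{j+4}\ \text{ or }\ b\text{ has no prime factor greater than }y\}.
\]
Mertens's estimate $\prod_{q\le y}(1-1/q)^{-1}\ll\log y$, in which $q$ runs over primes~\cite[Theorem 429]{HW}, shows that
\[
 \beta_j:=\sum_{b\in B_j}\frac1b\le1+4\log y+\prod_{q\le y}\Big(1-\frac1q\Big)^{-1}\ll\log y.
\]

Let $Q_j(t)$ be the probability that a random element of $\cS_t$ has at most $2K$ cycles with lengths outside $B_j$. This property survives the deletion of the cycle through $1$. Using that deletion and then~\eqref{cauchy}, we get
\[
 Q_j(n)\le\frac1n\sum_{t=0}^{n-1}Q_j(t)
 \le\frac1n\sum_{u=0}^{2K}\frac{H^u}{u!}\sum_{v\ge0}\frac{\beta_j^v}{v!}
 \ll\frac{H^{2K}e^{\beta_j}}{n}\le\frac{y^{O(1)}}n.
\]
Summing over $j$ and adding the two discarded events, we conclude that
\[
 P(n)\le\frac{y^{O(1)}}n=n^{-1+O(1/\log\log n)}.\qedhere
\]
\end{proof}

\end{document}
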